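\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\Hom}{{\rm Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof that group codes are asymptotically good}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borello and Willems showed that one-sided ideals in group algebras form an
asymptotically good class of codes over every finite field. We give a short
self-contained proof, which applies the pigeonhole principle to the minimal
left ideals attached to a single group of $2\times 2$ matrices in each length.
\end{abstract}

\maketitle

\section{Introduction}

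Throughout, $\F$ is a field with $q$ elements and characteristic $p$. For a
finite group $G$, the group algebra $\F G$ is a space of words of length $\#G$,
and its one-sided ideals are the {\it group codes} for $G$. Cyclic groups give
the cyclic codes. We work with left ideals, which the map $g\mapsto g^{-1}$
exchanges with right ideals. A class of codes is {\it asymptotically good} if it
contains arbitrarily long codes whose rates and relative minimum distances are
bounded below by a positive constant.\\

To our knowledge it is still undecided whether cyclic codes have this property.
Bazzi and Mitter \cite{BM} established it for binary dihedral codes, and
Stichtenoth \cite{St}, by means of towers of function fields, for transitive
codes over fields of square order. Borello and Willems \cite{BW} extended the
method of \cite{BM} to metacyclic groups and obtained the following result.\\

\noindent
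{\bf Theorem.} Over every finite field, the class of group codes is
asymptotically good.\\

Two kinds of counting proofs are known. The proofs in \cite{BM,BW}, and that of
Fan and Lin \cite{FL} for dihedral codes over any finite field, decompose the
group algebra into blocks and choose a random left ideal in each nontrivial block.
They need a bound on the weight distribution of balanced codes and density
results on primes. The proofs of Alahmadi, \"Ozdemir and Sol\'e \cite{AOS} (in
characteristic $2$) and of Borello, Moree and Sol\'e \cite{BMS} are shorter, but
they assume Artin's conjecture on primitive roots. A recent preprint \cite{OA}
announces a proof of the infinitude part of that conjecture, so this route now
rests on a deep result in analytic number theory.

The proof in Sections \ref{algebra} and \ref{asymp} needs none of these tools.
We extend the fixed group $\GL_2(\F)$ by scalar matrices of order $3^k$ (or
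$5^k$ if $p=3$). The natural representation of the resulting group yields
exponentially many left ideals of positive rate, any two of which meet only in
$0$. There are too few words of small weight to spoil them all.

The last step is Wozencraft's classical argument (see \cite{Ma}). It was applied
to quasi-cyclic codes in \cite{CPW} and to group codes in \cite{AOS,BMS}, which
are the closest earlier works. Prime power lengths were used in place of Artin's
conjecture by Kasami \cite{Ka} for quasi-cyclic codes and in \cite{AGOSS} for
double negacirculant codes. Minimal left ideals of matrix algebras are also the
raw material of \cite{BM,BW,FL}. What we add is the choice of the group and the
observation that one block is enough, since it already fills a fixed proportion
of the group algebra.

The constants obtained in this way are small. Section \ref{dihedral}, which is
not needed for the Theorem, shows that the same lemmas, with one more counting
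step, give a rate and a relative distance at least as large as those in
\cite{BW}.

\section{Some left ideals in the group algebra $\F G_n$}\label{algebra}

Let $n$ be a positive integer prime to $p$ and let $\zeta$ be a primitive $n$-th
root of unity in an algebraic closure of $\F$. We put $\K:=\F(\zeta)$ and
$m:=[\K:\F]$, and we define
$$G_n:=\{\zeta^iA \mid 0\le i<n,\ A\in\GL_2(\F)\}.$$
Since scalar matrices are central, $G_n$ is a subgroup of $\GL_2(\K)$, and
clearly
\begin{equation}\label{eq:order}
n\le \#G_n\le q^4n.
\end{equation}

\begin{lem}\label{span}
The group $G_n$ spans $\Mat_2(\K)$ as a vector space over $\F$.
\end{lem}

\begin{proof}
Let $E_{ij}$ be the matrix units. The identity matrix remains invertible after
adding $E_{12}$ or $E_{21}$, and $E_{12}+E_{21}$ remains invertible after adding
$E_{11}$ or $E_{22}$. Thus each $E_{ij}$ is a difference of two elements of
$\GL_2(\F)$. The assertion follows since the powers of $\zeta$ span $\K$ over
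$\F$.
\end{proof}

The construction below uses only this property. So let $\K$ be any extension of
$\F$ of finite degree $m$, let $G$ be a finite group, and let
$\rho:G\to\GL_2(\K)$ be a homomorphism whose image spans $\Mat_2(\K)$ over $\F$.
For $G=G_n$ we take $\rho$ to be the inclusion. For $a\in\K$ let $v_a$ be the
column vector $(1,a)^T\in\K^2$, and put
$$c_{a,\lambda}:=\sum_{g\in G}\lambda(\rho(g)v_a)\,g,\qquad
I_a:=\{c_{a,\lambda}\mid \lambda\in\Hom_\F(\K^2,\F)\}\subseteq \F G.$$

\begin{lem}\label{ideals}
The $q^m$ subspaces $I_a$, $a\in\K$, have the following properties.
\begin{itemize}
\item[a)] $I_a$ is a left ideal of $\F G$.
\item[b)] $\dim_\F I_a=2m$.
\item[c)] $I_a\cap I_b=0$ for $a\neq b$.
\end{itemize}
\end{lem}

\begin{proof}
a) The map $\lambda\mapsto c_{a,\lambda}$ is $\F$-linear, and
$g\,c_{a,\lambda}=c_{a,\lambda\circ\rho(g)^{-1}}$ for $g\in G$.\\
b) If $c_{a,\lambda}=0$, then $\lambda(Xv_a)=0$ for all $X\in\rho(G)$, hence by
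linearity for all $X\in\Mat_2(\K)$. As $Xv_a$ runs through all of $\K^2$, we get
$\lambda=0$. Thus $\dim_\F I_a=\dim_\F\K^2=2m$.\\
c) If $c_{a,\lambda}=c_{b,\mu}$, then in the same way $\lambda(Xv_a)=\mu(Xv_b)$
for all $X\in\Mat_2(\K)$. The vectors $v_a,v_b$ form a basis of $\K^2$ over $\K$.
So for every $w\in\K^2$ there is an $X$ with $Xv_a=w$ and $Xv_b=0$, which gives
$\lambda(w)=0$. Hence $c_{a,\lambda}=0$.
\end{proof}

\section{Asymptotically good $G_n$-codes}\label{asymp}

We fix an odd prime $\ell\neq p$, for instance $\ell=3$ or $\ell=5$, and put
$Q:=q^{\ell-1}$. The following lemma is the classical ``lifting the exponent''
argument.

\begin{lem}\label{degree}
If $n$ is a power of $\ell$ and $\zeta$ is a primitive $n$-th root of unity,
then $m=[\F(\zeta):\F]$ satisfies $n\le Qm$.
\end{lem}

\begin{proof}
Let $\nu$ denote the $\ell$-adic valuation. For an integer $x=1+\ell t>1$ and a
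prime $r$ we have
$$\frac{x^r-1}{x-1}=1+x+\ldots+x^{r-1}\equiv r+\ell t\binom r2 \bmod \ell^2.$$
The right-hand side is prime to $\ell$ if $r\ne\ell$, and is congruent to $\ell$
modulo $\ell^2$ if $r=\ell$. Thus $\nu(x^r-1)=\nu(x-1)+\nu(r)$. Since
$Q\equiv1\bmod\ell$, we may apply this to the prime factors of $m$ one at a time
and obtain $\nu(Q^m-1)=\nu(Q-1)+\nu(m)$. Now $\zeta$ lies in a field with $q^m$
elements, so $n$ divides $q^m-1$ and hence $Q^m-1$. Therefore $n$ divides
$(Q-1)m$.
\end{proof}

From now on $0<\delta\le 1-\frac1q$, and
$$h_q(\delta):=-\delta\log_q\frac{\delta}{q-1}-(1-\delta)\log_q(1-\delta)$$
is the $q$-ary entropy, which tends to $0$ with $\delta$. We recall the standard
estimate
\begin{equation}\label{eq:ball}
\#\{c\in\F^N\mid {\rm wt}(c)\le\delta N\}\le q^{Nh_q(\delta)}.
\end{equation}
(If each coordinate independently takes each non-zero value with probability
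$\frac{\delta}{q-1}\le1-\delta$, then every word in this set has probability at
least $q^{-Nh_q(\delta)}$.)

\begin{thm}\label{main}
Let $\gamma:=q^{-\ell-3}$ and suppose that $h_q(\delta)\le\gamma$. For every power
$n$ of $\ell$, one of the left ideals $I_a$ of $\F G_n$ has rate at least
$2\gamma$ and relative minimum distance greater than $\delta$.
\end{thm}

\begin{proof}
Let $N:=\#G_n$. By \eqref{eq:order} and Lemma \ref{degree} we have
$N\le q^4Qm$, that is, $\gamma N\le m$. So every $I_a$ has rate
$2m/N\ge2\gamma$, by Lemma \ref{ideals} b). By \eqref{eq:ball}, the number of
non-zero words of weight at most $\delta N$ is less than $q^{\gamma N}\le q^m$.
By Lemma \ref{ideals} c), each of them lies in at most one of the $q^m$ ideals
$I_a$. Hence some $I_a$ contains none of them.
\end{proof}

\begin{cor}\label{cor}
The class of group codes over $\F$ is asymptotically good.
\end{cor}

\begin{proof}
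In Theorem \ref{main} the positive constants $\gamma$ and $\delta$ do not depend
on $n$, while the length $\#G_n\ge n$ is unbounded.
\end{proof}

\begin{rmk}{\rm
By Lemma \ref{span}, the $\F G_n$-module $\K^2$ is irreducible, and the proof of
Lemma \ref{ideals} identifies $I_a$ with its dual. Thus already the {\it minimal}
left ideals are asymptotically good, and this happens for groups with a central
cyclic subgroup of bounded index. For $q=2$ and $n=3^k\geq 3$ we have
$G_n\cong{\rm S}_3\times C_n$ and $m=2n/3$, so $\#G_n=9m$. Here the proof works
with $\gamma=1/9$ and gives rate $2/9$ and relative minimum distance greater than
$0.014$.}
\end{rmk}

\section{Dihedral codes of rate close to one half}\label{dihedral}

The codes over $\F_p$ in \cite{BW} have rate tending to $\frac1p$, and their
guaranteed relative distance is any $\delta$ with $h_p(\delta)<\frac{p-1}{p^2}$.
Larger fields are reached there by extension of scalars. In this section we
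obtain rate tending to $\frac12\ge\frac1p$ and any $\delta$ with
$h_q(\delta)<\frac14$; note that $\frac14\ge\frac{p-1}{p^2}$. These parameters
are due to \cite{BM} for $q=2$ and to \cite{FL} in general, and we follow the
strategy of those papers. However, Lemma \ref{degree} replaces the density
results on primes and keeps the number of blocks involved bounded. Moreover, the
following easy form of the bound for balanced codes (see \cite{BM,FL}) suffices.

\begin{lem}\label{light}
A left ideal of dimension $k\geq 1$ in $\F G$, where $\#G=N$, contains at most
$Nq^{kh_q(\delta)}$ words of weight at most $\delta N$.
\end{lem}

\begin{proof}
Choose $J\subseteq G$ with $\#J=k$ such that codewords are determined by their
coordinates in $J$. Every translate $gJ$ has the same property. Each element of
$G$ lies in $gJ$ for exactly $k$ values of $g$. By averaging, a codeword of weight
at most $\delta N$ has weight at most $\delta k$ on some $gJ$. There are $N$
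choices for $g$ and, by \eqref{eq:ball}, at most $q^{kh_q(\delta)}$ choices for
the coordinates in $gJ$.
\end{proof}

\begin{thm}\label{half}
Suppose that $h_q(\delta)<\frac14$. For every sufficiently large power $n$ of
$\ell$, the dihedral group
$$G=\langle\alpha,\beta\mid \alpha^n=\beta^2=1,\ \beta\alpha\beta=\alpha^{-1}\rangle$$
has a group code over $\F$ of rate $\frac12\left(1-\frac1\ell\right)$ and relative
minimum distance greater than $\delta$.
\end{thm}

\begin{proof}
Let $T$ be the set of all $\xi+\xi^{-1}$, where $\xi$ is a primitive $n$-th root
of unity. Such a sum determines the pair $\{\xi,\xi^{-1}\}$, so
$\#T=\frac n2(1-\frac1\ell)$. Since $\xi^j+\xi^{-j}$ is an integer polynomial in
$\xi+\xi^{-1}$, all elements of $T$ generate the same field $\K$ over $\F$. Put
$m:=[\K:\F]$. As $[\F(\xi):\K]\le2$, Lemma \ref{degree} gives $n\le2Qm$. Hence $T$
splits into $s=\#T/m\le Q$ classes of conjugates over $\F$. We choose
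representatives $\tau_1,\ldots,\tau_s$ and put
$$\rho_i(\alpha):=\begin{pmatrix}0&-1\\1&\tau_i\end{pmatrix},\qquad
\rho_i(\beta):=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
If $\tau_i=\xi+\xi^{-1}$, then the first matrix has the distinct eigenvalues
$\xi^{\pm1}$, and conjugation by the second inverts it. So we obtain
homomorphisms $\rho_i:G\to\GL_2(\K)$.

We claim that the induced algebra map
$(\rho_1,\ldots,\rho_s):\F G\to\Mat_2(\K)^s$ is onto. It sends
$\alpha+\alpha^{-1}$ to the tuple of scalar matrices $(\tau_1,\ldots,\tau_s)$.
The $\tau_i$ have distinct minimal polynomials, so by the Chinese Remainder
Theorem the image contains all tuples of scalar matrices. Furthermore, the images
of $1,\alpha,\beta,\alpha\beta$ under $\rho_i$ form a basis of $\Mat_2(\K)$ over
$\K$, because the determinant of their coordinate vectors is
$\tau_i^2-4=(\xi-\xi^{-1})^2\ne0$. This proves the claim.

Now let
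$$R_i:=\Big\{\sum_{g\in G}\varphi(\rho_i(g))\,g\ \Big|\
\varphi\in\Hom_\F(\Mat_2(\K),\F)\Big\}.$$
This is a left ideal, as in Lemma \ref{ideals} a). By the claim, a relation
$\sum_i\varphi_i(\rho_i(g))=0$ for all $g\in G$ forces all $\varphi_i$ to be $0$.
Thus $\dim R_i=4m$ and the sum of the $R_i$ is direct. Lemma \ref{ideals},
applied to $\rho_i$, gives left ideals $I^i_a\subseteq R_i$ for $a\in\K$. We
choose $(a_1,\ldots,a_s)\in\K^s$ uniformly at random and put
$$I:=I^1_{a_1}\oplus\ldots\oplus I^s_{a_s}.$$
Then $\dim I=2ms=n(1-\frac1\ell)$, so $I$ has the stated rate.

Let $S$ be a non-empty subset of $\{1,\ldots,s\}$. By Lemma \ref{ideals} c), a
word $\sum_{i\in S}c_i$ with $0\ne c_i\in R_i$ lies in $I$ with probability at
most $q^{-m\#S}$. By Lemma \ref{light}, applied to $\bigoplus_{i\in S}R_i$, at
most $2n\,q^{4m\#S\,h_q(\delta)}$ such words have weight at most $2n\delta$. So
the probability that $I$ contains a non-zero word of weight at most $2n\delta$ is
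at most
$$\sum_{S\neq\emptyset}2n\,q^{-m\#S\,(1-4h_q(\delta))}
\le 2^{Q+1}\,n\,q^{-n(1-4h_q(\delta))/(2Q)},$$
which tends to $0$ as $n\to\infty$.
\end{proof}

\begin{rmk}{\rm
Letting $\ell$ grow and choosing a large $n$ for each $\ell$, we get group codes
of relative minimum distance greater than $\delta$ and rate tending to $\frac12$.
Our groups differ from the metacyclic groups of \cite{BW}. Like those, however,
the groups in Theorem \ref{half} are $p$-nilpotent with cyclic (possibly trivial)
Sylow $p$-subgroups, so the closing remark of \cite{BW} on code-checkable group
algebras applies to them too.}
\end{rmk}

\end{document}
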